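\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}

\title{Looms with small fractional cover number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(r,s)$-loom consists of an $r$-uniform hypergraph $\A$ and an $s$-uniform hypergraph $\B$, each of which is the family of minimum covers of the other, such that every edge of $\A$ meets every edge of $\B$ in exactly one vertex.
Aharoni, Berger, Briggs, Guo and Zerbib introduced looms in order to attack a conjecture of Gy\'arf\'as and Lehel, and they conjectured that the fractional cover number of $\A\cup\B$ is always $\max(r,s)$.
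We disprove their conjecture for all $r,s\geq 8$, and for all $r\geq 3$ and $s\geq 38$; the condition $r\geq 3$ cannot be relaxed.
We then determine how far it is from the truth: for all $s\geq r$, the smallest fractional cover number of an $(r,s)$-loom is $s/r$, up to an absolute constant factor.
In particular, for $r=s$ it stays bounded, whereas the conjectured value is $r$.
\end{abstract}

\section{Introduction}
A \textit{cover} of a hypergraph $\HH$ is a set of vertices that meets all of its edges, and the \textit{cover number} $\tau(\HH)$ is the least size of a cover.
A \textit{fractional cover} gives non-negative weights to the vertices so that each edge receives weight at least $1$.
The least total weight of a fractional cover is the \textit{fractional cover number} $\tau^*(\HH)$.
Dually, a \textit{fractional matching} gives non-negative weights to the edges so that the \textit{load} of each vertex, that is, the weight of the edges through it, is at most $1$.
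By linear programming duality, the largest total weight of a fractional matching is also $\tau^*(\HH)$.
If $\HH$ is $r$-uniform, then
\begin{equation}\label{eq:trivial}
\tau(\HH)/r\leq\tau^*(\HH)\leq\tau(\HH),
\end{equation}
since the vertices of weight at least $1/r$ in a fractional cover form a cover.
All our hypergraphs are finite and have at least one edge.

Two hypergraphs $\A$ and $\B$ are \textit{cross-intersecting} if $a\cap b\neq\emptyset$ for all $a\in\A$ and $b\in\B$, and they are \textit{orthogonal} if $|a\cap b|=1$ for all such pairs.
When $\A$ and $\B$ are $r$-uniform and cross-intersecting, any set $a\cup b$ is a cover of $\A\cup\B$, and so $\tau(\A\cup\B)\leq 2r-1$.
Gy\'arf\'as and Lehel (see \cite{Gyarfas,CFGLT}) conjectured that one vertex can be saved if $\A\cup\B$ is \textit{$r$-partite}, which means that its vertices fall into $r$ sides and each edge has one vertex in each side.

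\begin{conj}\label{conj:GL}
If $\A$ and $\B$ are cross-intersecting and $\A\cup\B$ is $r$-partite, where $r\geq2$, then $\tau(\A\cup\B)\leq 2r-2$.
\end{conj}

This is the cross-intersecting analogue of Ryser's conjecture, to which counterexamples were recently announced \cite{OpenAI}.
Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth \cite{CFGLT} proved Conjecture \ref{conj:GL} for $r\leq 5$.
Aharoni, Berger, Briggs, Guo and Zerbib \cite{ABBGZ} observed that a counterexample would give rise to the following structure, with $r=s$.
An \textit{$(r,s)$-loom} is an orthogonal pair $(\A,\B)$ such that: (1) $\tau(\B)=r$ and $\A$ is the family of all covers of $\B$ of size $r$; (2) $\tau(\A)=s$ and $\B$ is the family of all covers of $\A$ of size $s$.
Every vertex of a loom lies both in an edge of $\A$ and in an edge of $\B$, as otherwise it could be dropped from a minimum cover.
The simplest example, which we call the \textit{standard} $(r,s)$-loom, is obtained by letting $\A$ consist of $s$ disjoint sets of size $r$, and $\B$ of all sets formed by picking one vertex from each of them.
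The following conjecture from \cite{ABBGZ} says that, fractionally, every loom behaves like this one.

\begin{conj}\label{conj:loom}
Every $(r,s)$-loom $(\A,\B)$ satisfies
\[\tau^*(\A\cup\B)=\max(r,s),\qquad \tau^*(\A)=s,\qquad \tau^*(\B)=r.\]
\end{conj}

Each of the three equalities forces the loom to have exactly $rs$ vertices (see Lemma \ref{lem:count}).
A counterexample to Conjecture \ref{conj:GL} has at least $2r-1$ vertices in each side, which is why Conjecture \ref{conj:loom} would imply Conjecture \ref{conj:GL}.
Several cases of Conjecture \ref{conj:loom} were proved in \cite{ABBGZ}, including $\min(r,s)\leq 2$ and $r=s=3$, and looms of uniformity four are studied in the recent preprint \cite{Four}.
Orthogonality alone does not bound the number of vertices by $rs$, as was shown in \cite{CFGLT} and, for the maximal cliques and maximal stable sets of a graph, in \cite{AGM}.
The question is thus whether the conditions on minimum covers do.
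We show that they do not, already for $r=3$.

\begin{thm}\label{thm:first}
Suppose that $r,s\geq 8$, or that $r\geq 3$ and $s\geq 38$. Then there is an $(r,s)$-loom with $rs+1$ vertices. It satisfies none of the three equalities in Conjecture \ref{conj:loom}.
\end{thm}

One may then hope that the conjecture is at least approximately true.
Our main result says that nothing beyond the trivial bound \eqref{eq:trivial} survives, apart from a constant factor.

\begin{thm}\label{thm:second}
Let $s\geq r\geq 1$. Every $(r,s)$-loom $(\A,\B)$ satisfies $\tau^*(\A\cup\B)\geq s/r$, and there is an $(r,s)$-loom with
\[\tau^*(\A\cup\B)\leq 1600\,s/r.\]
\end{thm}

We have not tried to optimise the constant.
Theorem \ref{thm:first} comes from the perfect matchings of a graph in which one vertex has larger degree than all the others.
For Theorem \ref{thm:second} we tie together many copies of one such graph by means of a few additional edges.
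A loom with fewer than $rs$ vertices is given in the appendix.

\section{First construction}
We begin with three general facts about looms, the last two of which will be used in both constructions.
The first one links Conjecture \ref{conj:loom} to the number of vertices.
This link goes back to \cite{ABBGZ}, and we prove the form that we need.

\begin{lem}\label{lem:count}
Every $(r,s)$-loom $(\A,\B)$ satisfies $\tau^*(\A)\leq s$, $\tau^*(\B)\leq r$ and $\tau^*(\A\cup\B)\leq\max(r,s)$. If any one of these is an equality, then the loom has exactly $rs$ vertices.
\end{lem}
\begin{proof}
We have $\tau^*(\A)\leq\tau(\A)=s$.
Suppose that $\A$ has a fractional matching of total weight $s$.
By orthogonality, the loads of the $s$ vertices of any $b\in\B$ add up to $s$, so they are all equal to $1$.
Hence every vertex has load $1$.
The sum of all loads is $rs$, so there are $rs$ vertices.
The same argument applies to $\B$.

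Now take a maximum fractional matching of $\A\cup\B$, with total weight $x$ on $\A$ and $y$ on $\B$.
If $x=0$ or $y=0$, then we are in the previous situation, so let $x,y>0$.
Write $p_v$ and $q_v$ for the contributions of $\A$ and $\B$ to the load of $v$.
Then $\sum p_v=rx$, $\sum q_v=sy$ and, by orthogonality, $\sum p_vq_v=xy$.
Summing the identity
\[(p_v+q_v)(y^2p_v+x^2q_v)=(x+y)^2p_vq_v+(yp_v-xq_v)^2\]
over all $v$, and using $p_v+q_v\leq 1$, we get
\[xy(ry+sx)\geq xy(x+y)^2+\sum_v(yp_v-xq_v)^2.\]
Therefore $x+y\leq\max(r,s)$.
In the case of equality we have $yp_v=xq_v$, and so $p_v(x+y)/x=p_v+q_v\leq 1$, for all $v$.
Multiplying the weights on $\A$ by $(x+y)/x$ then gives a fractional matching of $\A$ of total weight $\max(r,s)$.
Thus $\tau^*(\A)=s$, and there are $rs$ vertices.
\end{proof}

It will be convenient to work with weights.
Let $(\A,\B)$ be an orthogonal pair, let $V$ be the union of its edges, and let $\alpha$ and $\beta$ be functions from $V$ to the positive integers, extended to subsets of $V$ by summation.
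We call this a \textit{weighted $(r,s)$-loom} if $\A$ is the family of covers of $\B$ of minimum $\alpha$-weight, $\B$ is the family of covers of $\A$ of minimum $\beta$-weight, and these two minima are $r$ and $s$, respectively.

Suppose that for each $v\in V$ we are given an $(\alpha(v),\beta(v))$-loom $(\A_v,\B_v)$, and that these looms are vertex disjoint.
By \textit{substituting} them for the vertices we mean forming the hypergraphs
\[\A'=\Big\{\bigcup_{v\in a}a_v : a\in\A,\ a_v\in\A_v\Big\},\qquad \B'=\Big\{\bigcup_{v\in b}b_v : b\in\B,\ b_v\in\B_v\Big\}.\]
This is the blow-up operation of \cite{ABBGZ}.

\begin{lem}\label{lem:sub}
If $(\A,\B)$ is a weighted $(r,s)$-loom, then $(\A',\B')$ is an $(r,s)$-loom.
\end{lem}
\begin{proof}
Edges of $\A'$ and $\B'$ coming from $a$ and $b$ meet exactly in $a_v\cap b_v$, where $\{v\}=a\cap b$, so the pair is orthogonal.
For a set $C$ of vertices, let $D$ be the set of those $v\in V$ for which $C$ covers $\A_v$.
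Then $C$ covers $\A'$ if and only if $D$ covers $\A$, in which case $|C|\geq\beta(D)\geq s$.
Equality holds throughout if and only if $D\in\B$ and $C$ is the union of one minimum cover of $\A_v$ for each $v\in D$, that is, if and only if $C\in\B'$.
The argument for the covers of $\B'$ is symmetric.
\end{proof}

\begin{lem}\label{lem:pad}
Let $(\A_0,\B_0)$ be an $(r_0,s_0)$-loom with $r_0s_0+d$ vertices, and let $r\geq r_0$ and $s\geq s_0$. Then there is an $(r,s)$-loom $(\A,\B)$ with $rs+d$ vertices and $\tau^*(\A)\leq\tau^*(\A_0)+s-s_0$.
\end{lem}
\begin{proof}
If $r>r_0$, consider the pair $(\{\{u,v\}\},\{\{u\},\{v\}\})$ with $\alpha(u)=r_0$, $\alpha(v)=r-r_0$ and $\beta(u)=\beta(v)=s_0$, which is a weighted $(r,s_0)$-loom.
Substitute the given loom for $u$ and a standard loom for $v$.
This adds $(r-r_0)s_0$ vertices, and every edge of the new first hypergraph contains an edge of $\A_0$.

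Next, if $s>s_0$, consider the weighted $(r,s)$-loom $(\{\{u\},\{v\}\},\{\{u,v\}\})$ with $\alpha(u)=\alpha(v)=r$, $\beta(u)=s_0$ and $\beta(v)=s-s_0$.
Substitute our $(r,s_0)$-loom for $u$ and a standard loom for $v$.
This adds $r(s-s_0)$ vertices, and it adds $s-s_0$ edges to the first hypergraph.
\end{proof}

We now turn to the construction itself.
Our graphs may have parallel edges but no loops, and the \textit{star} of a vertex is the set of edges incident with it.
Looms formed by the stars and the perfect matchings of a regular graph were considered in \cite{ABBGZ}.
We will use graphs that are not quite regular.
Call a graph $G$ \textit{$(r,k)$-admissible} if
\begin{itemize}
\item it has $2k+1$ \textit{ordinary} vertices of degree $r$, and one further vertex $\infty$ of degree $r+2$;
\item every set of at most $r$ edges that meets all perfect matchings of $G$ is the star of an ordinary vertex.
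\end{itemize}

\begin{lem}\label{lem:graph}
If there is an $(r,k)$-admissible graph, then there is an $(r,3k+2)$-loom with $r(3k+2)+1$ vertices.
\end{lem}
\begin{proof}
Let $\A$ consist of the stars of the ordinary vertices and $\B$ of the perfect matchings.
These are orthogonal hypergraphs on the edge set of the graph.
Put $\alpha=1$ on all edges, $\beta=2$ on the edges at $\infty$, and $\beta=3$ on the other edges.
By admissibility, the covers of $\B$ of minimum $\alpha$-weight are the members of $\A$.

Consider a cover of $\A$ with $c$ edges at $\infty$ and $p$ other edges.
Then $2p+c\geq 2k+1$, and its $\beta$-weight is
\begin{equation}\label{eq:parity}
3p+2c=\tfrac32(2p+c)+\tfrac12c\geq 3k+2.
\end{equation}
Indeed, this is clear for $c\geq1$, while for $c=0$ we have $p\geq k+1$.
Equality holds if and only if $c=1$ and $p=k$, that is, if and only if the cover is a perfect matching.

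So we have a weighted $(r,3k+2)$-loom, and we substitute standard looms for its vertices.
There are $r+2$ edges at $\infty$ and $rk-1$ other edges, and hence the resulting loom has $2(r+2)+3(rk-1)=r(3k+2)+1$ vertices.
\end{proof}

To check admissibility we use the following classical theorem.

\begin{prop}[Tutte \cite{Tutte}]\label{prop:tutte}
If a graph with an even number of vertices has no perfect matching, then it has a set $X$ of vertices whose deletion leaves at least $|X|+2$ components of odd order.
\end{prop}

Let $G_1$ be the graph on $\mathbb{Z}_5\cup\{\infty\}$ in which each $i\in\mathbb{Z}_5$ is joined by two edges to each of $i-1$, $i+1$ and $\infty$, and by one edge to each of $i-2$ and $i+2$.
It has $25$ edges, its ordinary vertices have degree $8$, and $\infty$ has degree $10$.

\begin{lem}\label{lem:G1}
$G_1$ is $(8,2)$-admissible.
\end{lem}
\begin{proof}
Let $F$ be a set of at most $8$ edges that meets all perfect matchings, and let $X$ be given by Proposition \ref{prop:tutte} for $G_1-F$.
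Clearly $|X|\leq2$.

If $|X|=2$, then $F$ contains all edges with no end in $X$.
There are $25-18+2=9$ of these if $\infty\in X$, and at least $25-16+1=10$ otherwise.
If $X=\{w\}$, then two of the components are single vertices $u$ and $v$, and $F$ contains all edges at $u$ or $v$ that do not end in $w$.
As $\{u,v,w\}$ spans at most $6$ edges, we get $|F|\geq 16-6=10$.

Hence $X=\emptyset$, and $G_1-F$ has a component of order $1$ or $3$.
At least $9$ edges leave any set of three vertices.
So $F$ contains a star, and since $|F|\leq 8$, it is the star of an ordinary vertex.
\end{proof}

The graph $G_1$ thus gives an $(8,8)$-loom on $65$ vertices.
Here the failure of Conjecture \ref{conj:loom} can be seen directly.
The $15$ edges not at $\infty$ give rise to $45$ vertices, and every edge of the loom contains exactly $6$ of them, so $\tau^*(\A\cup\B)\leq 15/2$.

For $r=3$ we use the Coxeter graph $\Gamma$.
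It is a connected cubic graph of girth $7$, with $28$ vertices and $42$ edges, which is both vertex-transitive and edge-transitive (see \cite{Biggs}).

\begin{prop}[Nedela--\v{S}koviera \cite{NS}]\label{prop:NS}
In a connected vertex-transitive cubic graph of girth $g$, every edge cut with a cycle on each side has at least $g$ edges.
\end{prop}

In a cubic graph, an induced forest with $n$ vertices and $c$ components is left by $n+2c$ edges.
It follows that every edge cut of $\Gamma$ has at least $3$ edges, and that if it has $d\leq5$ edges, then one of its sides induces a path on $d-2$ vertices.
Let $G_2$ be obtained from $\Gamma$ by contracting a path $P$ on three vertices to a single vertex $\infty$.
Then $\infty$ has degree $5$, and the other $25$ vertices have degree $3$.

\begin{lem}\label{lem:G2}
$G_2$ is $(3,12)$-admissible.
\end{lem}
\begin{proof}
Let $F$ be a set of at most $3$ edges that meets all perfect matchings, and let $X$ be given by Proposition \ref{prop:tutte} for $G_2-F$.
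For a component $K$ of $G_2-F-X$, let $d(K)$ be the number of edges of $G_2$ leaving $K$.
These edges form a cut of $\Gamma$, so $d(K)\geq3$.
Let $e$ be the number of edges of $G_2$ inside $X$, and let $f\leq3$ be the number of edges of $G_2$ that join different components.
Then
\begin{equation}\label{eq:cuts}
\sum_K d(K)=\sum_{x\in X}\deg(x)-2e+2f.
\end{equation}

Suppose first that $\infty\notin X$.
The right side of \eqref{eq:cuts} is at most $3(|X|+2)$, so $d(K)=3$ for every component.
The component containing $\infty$ corresponds to at least three vertices of $\Gamma$, and so its complement is a single vertex $v$.
As there is a second component, $X=\emptyset$ and $F$ is the star of $v$.

Now suppose that $\infty\in X$.
The right side of \eqref{eq:cuts} is at most $3(|X|+2)+2$.
Hence there are exactly $|X|+2$ components, all of odd order, and by parity each has $d(K)\in\{3,5\}$.
The complement of $K$ in $\Gamma$ contains $P$ and another component, so it has at least four vertices.
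Thus $K$ is a single vertex if $d(K)=3$, and it induces a path on three vertices if $d(K)=5$.
If $p$ components are of the second kind, then \eqref{eq:cuts} gives $e+p=f-2\leq1$.

Colour the vertices of $\Gamma$ that correspond to $X$ red and the others blue.
Then change the colour of the middle vertex of $P$, and of the middle vertex of each of the $p$ paths.
The edges of these $p+1$ paths are now properly coloured, and each change creates at most one new monochromatic edge.
So at most $e+f+p+1\leq5$ edges are monochromatic, and they meet every $7$-cycle of $\Gamma$.
But by edge-transitivity each edge lies in exactly one sixth of the $7$-cycles, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Lemmas \ref{lem:graph}, \ref{lem:G1} and \ref{lem:G2}, there is an $(r,s)$-loom with $rs+1$ vertices for $(r,s)=(8,8)$ and for $(r,s)=(3,38)$.
Lemma \ref{lem:pad} extends this to all larger $r$ and $s$, and the last assertion follows from Lemma \ref{lem:count}.
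\end{proof}

\section{Second construction}
In the weighted loom of $G_1$, every perfect matching uses exactly one edge at $\infty$, although the star of $\infty$ is too large to belong to the loom.
This condition is enforced by parity alone.
We exploit it by letting many copies of $G_1$ compete for a common set of columns, a fixed proportion of which must then be left unused.
In this section the perfect matchings will be on the side of $\A$ and the stars on the side of $\B$.

Let $E_\infty$ be the set of the $10$ edges of $G_1$ at $\infty$, and let $E_0$ be the set of the other $15$ edges.
Fix an integer $m\geq1$.
Let $I$ be a set of $8m-2$ \textit{rows}, and let $J=E_\infty\times\{1,\dots,m\}$ be the set of \textit{columns}.
For $j\in J$ we write $e(j)$ for its first coordinate.
The vertices and their weights are as follows:
\begin{itemize}
\item a vertex $(i,e)$ for all $i\in I$ and $e\in E_0$, with $\alpha=3$ and $\beta=m$;
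\item a vertex $(i,j)$, called a \textit{cell}, for all $i\in I$ and $j\in J$, with $\alpha=3$ and $\beta=1$;
\item a vertex $z_j$ for all $j\in J$, with $\alpha=1$ and $\beta=2$.
\end{itemize}
The vertices $(i,e)$ and $(i,j)$ are said to lie in row $i$.
The hypergraph $\B_m$ has two kinds of edges:
\begin{itemize}
\item for each row $i$ and each ordinary vertex $v$ of $G_1$, the set $S_{i,v}$ of all $(i,e)$ with $e$ incident with $v$ and all cells $(i,j)$ with $e(j)$ incident with $v$;
\item for each column $j$, the set $T_j=\{z_j\}\cup\{(i,j):i\in I\}$.
\end{itemize}
To form an edge of $\A_m$, choose an injection $\varphi\colon I\to J$ and, for each row $i$, a perfect matching $M_i$ of $G_1$ that contains $e(\varphi(i))$.
The edge is
\[\{(i,e):i\in I,\ e\in M_i\cap E_0\}\ \cup\ \{(i,\varphi(i)):i\in I\}\ \cup\ \{z_j:j\notin\varphi(I)\}.\]
This set meets each $S_{i,v}$ once because $M_i$ is a perfect matching, and it meets each $T_j$ once because $\varphi$ is injective.
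So $\A_m$ and $\B_m$ are orthogonal.
Every edge of $\B_m$ has $\beta$-weight $8m$, and every edge of $\A_m$ has $\alpha$-weight $9|I|+(|J|-|I|)=74m-16$.
The next two lemmas show that we have a weighted $(74m-16,8m)$-loom.

\begin{lem}\label{lem:coverB}
Every cover $C$ of $\B_m$ has $\alpha(C)\geq 74m-16$, with equality only if $C\in\A_m$.
\end{lem}
\begin{proof}
Suppose that $C$ has $c_i$ cells and $p_i$ other vertices in row $i$, and that it contains $z$ of the vertices $z_j$.
Since $C$ meets the five sets $S_{i,v}$, we have $2p_i+c_i\geq5$.
As in \eqref{eq:parity}, this gives $3p_i+2c_i\geq8$, with equality only if $c_i=1$, $p_i=2$ and the three corresponding edges form a perfect matching of $G_1$.
Since $C$ meets the disjoint sets $T_j$, we have $z+\sum_i c_i\geq|J|$.
Therefore
\[\alpha(C)=\sum_{i\in I}(3p_i+2c_i)+\Big(z+\sum_{i\in I}c_i\Big)\geq 8|I|+|J|=74m-16.\]
In the case of equality, $C$ gives a perfect matching in each row and meets each $T_j$ exactly once, so $C\in\A_m$.
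\end{proof}

For the covers of $\A_m$ we need the following two-sided form of Hall's theorem.

\begin{prop}[Hall \cite{Hall}, Mendelsohn--Dulmage \cite{MD}]\label{prop:hall}
Consider a bipartite graph with sides $I$ and $J$, and let $Z\subseteq J$. If no matching covers $I\cup Z$, then there is a set $Y$, contained in $I$ or in $Z$, that has fewer than $|Y|$ neighbours.
\end{prop}

\begin{lem}\label{lem:coverA}
Every cover $C$ of $\A_m$ with $\beta(C)\leq 8m$ is an edge of $\B_m$.
\end{lem}
\begin{proof}
Let $C_i$ be the part of $C$ in row $i$.
Call a cell $(i,j)$ \textit{free} if it is not in $C$ and $G_1$ has a perfect matching through $e(j)$ that uses no edge $e\in E_0$ with $(i,e)\in C$.

We first claim that if row $i$ has no free cell, then $\beta(C_i)\geq8m$, with equality only if $C_i=S_{i,v}$ for some $v$.
Let $F$ consist of the edges $e\in E_0$ with $(i,e)\in C$, together with the edges $e\in E_\infty$ for which all $m$ cells $(i,j)$ with $e(j)=e$ are in $C$.
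Then $F$ meets every perfect matching of $G_1$, and $\beta(C_i)\geq m|F|$.
The claim now follows from Lemma \ref{lem:G1}.
It holds for every set of vertices in place of $C$, and so, by adding the free cells to $C_i$, we obtain
\begin{equation}\label{eq:row}
\beta(C_i)\geq 8m-h\quad\text{whenever row $i$ has at most $h$ free cells.}
\end{equation}

Join $i\in I$ to $j\in J$ if the cell $(i,j)$ is free, and let $Z=\{j:z_j\in C\}$.
A matching that covers $I\cup Z$ would give an edge of $\A_m$ disjoint from $C$.
So by Proposition \ref{prop:hall} there is a set $Y$ of size $y\geq1$, contained in $I$ or in $Z$, with at most $y-1$ neighbours.

Suppose that $Y\subseteq I$.
By \eqref{eq:row},
\[\beta(C)\geq y(8m-y+1)=8m+(y-1)(8m-y).\]
Since $y\leq 8m-2$, this forces $y=1$, and the claim shows that $C$ is one of the sets $S_{i,v}$.

Suppose that $Y\subseteq Z$.
At least $|I|-y+1$ rows have no free cell in the columns of $Y$.
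Each of these rows contains a vertex of $C$, as every edge of $G_1$ is in a perfect matching.
Hence
\[\beta(C)\geq 2y+(8m-2-y+1)=8m+y-1.\]
So $Y=\{j\}$ for some $j$, and each $C_i$ is a single vertex which prevents $(i,j)$ from being free.
The four vertices of $G_1$ outside $e(j)$ have three edge disjoint perfect matchings, so this single vertex must be $(i,j)$ itself.
Thus $C=T_j$.
\end{proof}

We can now make one of the two fractional cover numbers small.

\begin{prop}\label{prop:oneside}
For all $r,s\geq1$ there is an $(r,s)$-loom $(\A,\B)$ with $\tau^*(\A)\leq 18\lceil 10s/r\rceil$.
\end{prop}
\begin{proof}
Let $t=\lceil 10s/r\rceil$ and $m=\lfloor s/(8t)\rfloor$.
If $m=0$, then $s<8t$ and the standard loom will do.
Otherwise, multiply the weights $\beta$ of $(\A_m,\B_m)$ by $t$ and substitute standard looms for the vertices.
By Lemmas \ref{lem:coverB}, \ref{lem:coverA} and \ref{lem:sub}, we get a $(74m-16,8mt)$-loom $(\A',\B')$.

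The vertices $z_j$ have been replaced by a set $U$ of $2t|J|=20mt$ vertices, and every edge of $\A'$ contains exactly $|J|-|I|=2m+2$ of them.
Giving weight $1/(2m+2)$ to each vertex of $U$, we see that $\tau^*(\A')<10t$.
Finally, $74m\leq 74s/(8t)\leq 74r/80<r$ and $0\leq s-8mt<8t$, so Lemma \ref{lem:pad} gives the required loom.
\end{proof}

It remains to make both numbers small at the same time.
For this we substitute into a weighted loom in which some cover of $\A$ is disjoint from some cover of $\B$.
A weighted version of the grid loom from \cite{ABBGZ} has this property.

\begin{proof}[Proof of Theorem \ref{thm:second}]
The lower bound follows from \eqref{eq:trivial}, as $\tau^*(\A\cup\B)\geq\tau^*(\A)\geq s/r$.
For the upper bound, note that the constant weight $1/r$ is a fractional cover of the standard loom, of total weight $s$.
So we may assume that $r>1600$.

Write $r=r_0+r_1+r_2$ and $s=s_0+s_1+s_2$ as sums of integers that are as equal as possible.
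On the grid $\mathbb{Z}_3\times\mathbb{Z}_3$, let $\A$ consist of the three rows and the three columns, and let $\B$ consist of the six sets with one point in each row and each column.
Put $\alpha(i,j)=r_{i+j}$ and $\beta(i,j)=s_i$.
A cover of $\A$ meets each row, so it has $\beta$-weight at least $s$, with equality if and only if it is in $\B$.
By Hall's theorem, a cover of $\B$ contains a row, a column or a $2\times2$ subgrid.
Rows and columns have $\alpha$-weight $r$, while the subgrid that avoids row $i$ and column $j$ has $\alpha$-weight $r+\alpha(i,j)>r$.
So $(\A,\B)$ is a weighted $(r,s)$-loom.

The set $D=\{(0,1),(0,2),(1,0),(2,0)\}$ covers $\A$, and the set $D'=\{1,2\}\times\{1,2\}$ covers $\B$.
For each point $v$ of the grid, both $\beta(v)/\alpha(v)$ and $\alpha(v)/\beta(v)$ are at most $(s+2)/(r-2)\leq1.01\,s/r$.
Hence, for $v\in D$, Proposition \ref{prop:oneside} gives an $(\alpha(v),\beta(v))$-loom $(\A_v,\B_v)$ with
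\[\tau^*(\A_v)\leq 18(10.1\,s/r+1)<200\,s/r.\]
For $v\in D'$ the same proposition, with the two hypergraphs interchanged, gives one with $\tau^*(\B_v)<200\,s/r$.
Substitute these eight looms, and a standard loom for $(0,0)$, to get an $(r,s)$-loom $(\A',\B')$.
Every edge of $\A'$ contains an edge of $\A_v$ for some $v\in D$, and every edge of $\B'$ contains an edge of $\B_v$ for some $v\in D'$.
The sum of the eight fractional covers is therefore a fractional cover of $\A'\cup\B'$, and its total weight is less than $1600\,s/r$.
\end{proof}

\section{Concluding remarks}
The condition $r\geq3$ in Theorem \ref{thm:first} is necessary, by the case $\min(r,s)\leq2$ of Conjecture \ref{conj:loom} proved in \cite{ABBGZ}.
The reason is simple.
The case $r=1$ is trivial, and for $r=2$ the hypergraph $\A$ is a bipartite graph having any $b\in\B$ as a side.
K\H{o}nig's theorem gives $\tau^*(\A)=s$, so there are $2s$ vertices, the complement of $b$ is also in $\B$, and $\tau^*(\B)=2$.
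Since the roles of $\A$ and $\B$ can be interchanged, Conjecture \ref{conj:loom} is now decided for all but finitely many pairs $(r,s)$.
Among the remaining pairs, those on the diagonal seem the most interesting.

\medskip
\noindent
\textbf{Problem 1}: {\em Is there an $(r,r)$-loom with $r\leq7$ and $\tau^*(\A\cup\B)<r$?}

\medskip
\noindent
Our results close the route from Conjecture \ref{conj:loom} to Conjecture \ref{conj:GL}.
They do not decide Conjecture \ref{conj:GL} itself, since we have not required our looms to be $r$-partite.

We also do not know how far the number of vertices can be from $rs$.
Repeatedly substituting the loom of $G_1$ into itself gives $(8^k,8^k)$-looms with $65^k$ vertices.
In the same way, the loom in the appendix and its transpose give $(171^k,171^k)$-looms with $170^{2k}$ vertices.
So there is a $\delta>0$ such that arbitrarily large $(r,r)$-looms can have more than $r^{2+\delta}$ vertices, and also fewer than $r^{2-\delta}$.

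\medskip
\noindent
\textbf{Problem 2}: {\em What are the least and the greatest number of vertices in an $(r,r)$-loom? Is the latter bounded by a polynomial in $r$?}

\appendix
\section{A loom with fewer than $rs$ vertices}
Take as vertices the five singletons and the ten triples of a set $X$ of size $5$.
Let $\A$ consist of the ten partitions of $X$ into a triple and two singletons.
For each $x\in X$, let $\B$ have an edge consisting of $\{x\}$ and the six triples that contain $x$.
This pair is orthogonal.
Give the singletons the weights $\alpha=2$, $\beta=7$, and the triples the weights $\alpha=5$, $\beta=2$.

A cover of $\B$ is a family of singletons and triples with union $X$.
If it has no triple, or at least two, then its $\alpha$-weight is at least $10$.
If it has one triple, then its $\alpha$-weight is at least $9$, with equality exactly for the members of $\A$.
A cover of $\A$ with $z$ singletons must contain the $\binom{5-z}{2}$ triples whose complements avoid these singletons, and those triples suffice.
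For $z=0,1,\dots,5$, the resulting $\beta$-weights $7z+2\binom{5-z}{2}$ are $20,19,20,23,28,35$.
So the covers of $\A$ of minimum $\beta$-weight are the members of $\B$.

We thus have a weighted $(9,19)$-loom.
Substituting standard looms gives a $(9,19)$-loom with $5\cdot14+10\cdot10=170$ vertices.
By Lemma \ref{lem:pad}, there is an $(r,s)$-loom with $rs-1$ vertices for all $r\geq9$ and $s\geq19$.

\end{document}
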